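\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\invol}{\mathsf{invol}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\TV}{\mathrm{TV}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\title{Fixed-point-free involution factorizations\\
(without singularity analysis)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The products of two fixed-point-free involutions are the \emph{acme} permutations, those with an even number of cycles of each length. Burnette recently found a two-term asymptotic formula for their proportion $a_n$ in $\mathfrak S_{2n}$ by a hybrid of Darboux's method and singularity analysis. From it he deduced a discrete limit law for the number of factorizations, and a sharp total variation rate for the cycles that remain when the two longest are deleted. We give a short elementary proof of these results, with the same constants and no loss in the error terms. Differentiating the generating function twice expresses $n^2a_n$ as the convolution of the summable sequence $(a_n)$ with an explicit convergent sequence. This gives the order of $a_n$ at once, and one harmonic sum gives the two-term formula. The same identity yields the moments of order between $0$ and $1$.
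\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.} 05A05, 05A16, 60C05, 60F05.
\par\smallskip
\noindent\textit{Keywords.} Involution factorization; random permutation; convolution recurrence; total variation; long cycles.

\section{Introduction}
\subsection{Background}
Every permutation is a product of two involutions, usually in many ways. These factorizations were studied by Lugo~\cite{Lugo} and by Petersen and Tenner~\cite{PT}, and Burnette and Schmutz~\cite{BS} proved that their number is asymptotically lognormal for a uniform random permutation. The picture changes when neither factor may have a fixed point. For $\sigma\in\mathfrak S_{2n}$, write
\[
 \invol^*(\sigma)=\#\{(\tau_1,\tau_2):\ \tau_1,\tau_2\text{ are fixed-point-free involutions},\ \sigma=\tau_2\tau_1\},
\]
and let $a_n$ be the proportion of $\mathfrak S_{2n}$ on which this statistic is positive. Burnette~\cite[Theorem~2.2]{Burnette} proved that
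\[
 a_n=\frac{C}{2n^2}\left(1+\frac{\log n+\kappa}{n}+O\left(\frac{\log^2n}{n^2}\right)\right)
\]
for explicit constants $C$ and $\kappa$. The leading term had been recorded by Kot\v{e}\v{s}ovec in~\cite{OEIS}. From this formula Burnette deduced that a random permutation with $\invol^*>0$ consists of two long cycles and a remainder that converges in total variation at an explicit rate, and that $\invol^*/n$ has a discrete limit law \cite[Theorems~5.1--5.3]{Burnette}. We take the enumeration and these limit theorems to be the main result of~\cite{Burnette}, and we reprove them in full.

The difficulty lies in the enumeration, because the generating function is an infinite product with singularities at infinitely many roots of unity. The proof in~\cite{Burnette} uses the hybrid method of Flajolet, Fusy, Gourdon, Panario, and Pouyanne~\cite{FFGPP}. It splits off four polylogarithms, expands them at the relevant roots of unity, and controls the remaining factor by Hermite interpolation and Darboux's estimate.

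The closest elementary arguments start from the recurrence obtained by differentiating the generating function once. Graham, Knuth, and Patashnik~\cite[Section~9.4]{GKP} treat the model series $\exp\sum_kz^k/k^2$ in this way, bootstrapping through several successively better bounds before they reach the order $n^{-2}$. Greene and Knuth~\cite[Section~4.1.6]{GK} combine bootstrapping with a Tauberian argument to count permutations with distinct cycle lengths. Barbour and Granovsky~\cite{BG} use a perturbed form of the recurrence, with an inductive upper bound, to obtain the leading term and the giant component for a large class of conditioned structures. Leading terms of this kind also follow from general theorems on functions of power series; see~\cite{CNW,EO}.

We differentiate twice instead. The resulting identity has the form
\[
 n^2a_n=\sum_{s<n}a_s\,g_{n-s},\qquad g_k\longrightarrow\frac12 .
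\]
Since $\sum_s a_s=C$ is finite, dominated convergence already gives $n^2a_n\to C/2$, with no preliminary bound on $a_n$. Replacing $g_{n-s}$ by $g_n$ costs only $O(n^{-2}\log^2n)$, which is exactly the error allowed in the two-term formula. No contour, transfer theorem, Tauberian theorem, or induction is needed.

\subsection{The permutations that factor}
We keep the terminology and most of the notation of~\cite{Burnette}.

\begin{definition}
Let $\mathcal C$ be the set of finitely supported sequences $\omega=(m_k)_{k\ge1}$ of nonnegative integers, and put $|\omega|=\sum_k km_k$. A permutation is \emph{acme}, with \emph{profile} $\omega\in\mathcal C$, if it has exactly $2m_k$ cycles of length $k$ for every $k$. Its degree is then $2|\omega|$.
\end{definition}

The following formula is credited in~\cite[Theorem~1.8]{Burnette} to Lugo and to Tout, Goupil, and Al-Ayyoub. We include the standard pairing argument.

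\begin{theorem}\label{thm:formula}
If $\sigma$ is not acme, then $\invol^*(\sigma)=0$. If $\sigma$ is acme with profile $\omega$, then
\[
 \invol^*(\sigma)=H(\omega):=\prod_{k\ge1}k^{m_k}(2m_k-1)!!,\qquad\text{where }(-1)!!=1.
\]
\end{theorem}
\begin{proof}
A factorization is determined by the involution $\tau=\tau_1$, and $\tau_2=\sigma\tau$ is an involution exactly when $\tau\sigma^i=\sigma^{-i}\tau$ for all $i$. Such a $\tau$ maps each cycle of $\sigma$ onto a cycle of the same length. If it preserves a cycle, say $\tau x=\sigma^ax$, then $\sigma^ix$ is fixed by $\tau$ when $a=2i$ and by $\sigma\tau$ when $a=2i-1$. So in a fixed-point-free factorization, $\tau$ pairs off the cycles of each length.

Conversely, there are $(2m_k-1)!!$ ways to pair $2m_k$ cycles of length $k$. In each pair, fix a point $x$ of one cycle. Any of the $k$ points $y$ of the other can serve as $\tau x$, and then $\tau$ must interchange $\sigma^ix$ and $\sigma^{-i}y$ for all $i$. Both $\tau$ and $\sigma\tau$ move every point to the partner cycle, so neither has a fixed point.
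\end{proof}

Section~\ref{sec:count} proves the enumeration, and Section~\ref{sec:limit} derives the total variation rate and the limit law. Section~\ref{sec:moments}, which is not needed for these, treats the one other place where~\cite{Burnette} uses singularity analysis. We do not reprove the results of~\cite{Burnette} on the median or on moments of order at least $1$.

\section{Counting acme permutations}\label{sec:count}
\subsection{The generating function}
By Cauchy's formula, the proportion of $\mathfrak S_{2|\omega|}$ having profile $\omega$ is
\[
 w(\omega)=\prod_{k\ge1}\frac1{k^{2m_k}(2m_k)!}.
\]
Hence $a_n=\sum_{|\omega|=n}w(\omega)$, with $a_0=1$, and as formal power series
\[
 F(z):=\sum_{n\ge0}a_nz^n=\prod_{k\ge1}f(z^k/k^2),
 \qquad f(x)=\sum_{m\ge0}\frac{x^m}{(2m)!}=\cosh\sqrt x .
\]
All terms are nonnegative and $\cosh x\le e^{x^2/2}$, so
\begin{equation}\label{eq:total}
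 \sum_{n\ge0}a_n=C:=\prod_{k\ge1}\cosh(1/k)<\infty .
\end{equation}
Write $\log f(x)=\sum_{j\ge1}b_jx^j$, so that $b_1=1/2$. Since $f$ has no zero in the disc $|x|<\pi^2/4$, whose radius exceeds $1$, the $b_j$ decay geometrically. With $\gamma$ denoting Euler's constant, put
\[
 h=\sum_{j\ge2}jb_j\zeta(2j-1),\qquad \kappa=\gamma-\frac12+2h .
\]
These are the constants of~\cite{Burnette}.

\subsection{Two recurrences}
Let $D=z\,\frac{d}{dz}$ and $U=D\log F=\sum_{n\ge1}u_nz^n$. From $\log F=\sum_{j,k\ge1}b_jk^{-2j}z^{jk}$ we read off
\[
 u_n=\frac1{2n}+\sum_{jk=n,\ j\ge2}jb_jk^{1-2j}.
\]
In the last sum $k^{1-2j}\le k^{-3}=j^3/n^3$, so its absolute value is at most $n^{-3}\sum_jj^4|b_j|$. Its total over all $n$ is $h$. Therefore
\begin{equation}\label{eq:u}
 u_n=\frac1{2n}+O(n^{-3}),\qquad
 V_n:=\sum_{k=1}^{n-1}u_k=\frac{\log n+\gamma}2+h+O(n^{-1}).
\end{equation}
Now $DF=UF$, and so $D^2F=(DU+U^2)F$. Comparing coefficients gives, for $n\ge1$,
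\begin{align}
 na_n&=\sum_{s=0}^{n-1}a_su_{n-s},\label{eq:first}\\
 n^2a_n&=\sum_{s=0}^{n-1}a_sg_{n-s},
 \qquad\text{where}\quad g_k=ku_k+\sum_{j=1}^{k-1}u_ju_{k-j}.\label{eq:second}
\end{align}

\begin{example}
We have $(u_1,u_2,u_3)=(\frac12,\frac1{12},\frac7{30})$ and $(g_1,g_2,g_3)=(\frac12,\frac5{12},\frac{47}{60})$. Then \eqref{eq:second} gives $(a_1,a_2,a_3)=(\frac1{2!},\frac4{4!},\frac{86}{6!})$, in agreement with~\cite{OEIS}.
\end{example}

\subsection{Proof of the two-term estimate}
\begin{theorem}[{\cite[Theorem~2.2]{Burnette}}]\label{thm:count}
As $n\to\infty$,
\[
 a_n=\frac{C}{2n^2}\left(1+\frac{\log n+\kappa}{n}+O\left(\frac{\log^2n}{n^2}\right)\right).
\]
\end{theorem}

Every convolution error in this section and the next is bounded by
\begin{equation}\label{eq:harmonic}
 \sum_{s=1}^{n-1}\frac1{s(n-s)}=\frac2n\sum_{s=1}^{n-1}\frac1s=O\left(\frac{\log n}n\right).
\end{equation}
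We first estimate the kernel in \eqref{eq:second}.

\begin{lemma}\label{lem:kernel}
Uniformly for $n\ge2$ and $0\le s<n$,
\[
 g_n=\frac12+\frac{\log n+\gamma+2h}{2n}+O\left(\frac{\log n}{n^2}\right),
 \qquad
 g_{n-s}-g_n=O\left(\frac{s\log n}{n(n-s)}\right).
\]
\end{lemma}
\begin{proof}
By the symmetry $j\leftrightarrow k-j$, followed by \eqref{eq:u} and \eqref{eq:harmonic},
\[
 k\sum_{j=1}^{k-1}u_ju_{k-j}
 =\sum_{j=1}^{k-1}u_j\cdot2(k-j)u_{k-j}
 =\sum_{j=1}^{k-1}u_j\left(1+O\left(\frac1{k-j}\right)\right)
 =V_k+O\left(\frac{\log k}k\right).
\]
Using \eqref{eq:u} again, we get $g_k=\varphi(k)+O(k^{-2}\log 2k)$ for all $k\ge1$, where
\[
 \varphi(x)=\frac12+\frac{\log x+\gamma+2h}{2x}.
\]
This is the first claim. For the second we may assume $s\ge1$. On $[1,n]$ we have $\varphi'(x)=O(x^{-2}\log n)$, and $\int_{n-s}^nx^{-2}\,dx=s/(n(n-s))$. Hence
\[
 g_{n-s}-g_n=O\left(\frac{s\log n}{n(n-s)}+\frac{\log n}{(n-s)^2}\right).
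\]
The first term absorbs the second, because $s(n-s)\ge n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The sequence $(g_k)$ is bounded, so \eqref{eq:second} and \eqref{eq:total} give $a_n=O(n^{-2})$. In particular $A_n:=\sum_{s=0}^{n-1}a_s=C+O(1/n)$. Now replace $g_{n-s}$ by $g_n$ in \eqref{eq:second}. By Lemma~\ref{lem:kernel} and \eqref{eq:harmonic},
\begin{equation}\label{eq:key}
 n^2a_n=g_nA_n+O\left(\frac{\log n}n\sum_{s=1}^{n-1}\frac1{s(n-s)}\right)
 =g_nA_n+O\left(\frac{\log^2n}{n^2}\right).
\end{equation}
Thus $a_n=C/(2n^2)+O(n^{-3}\log n)$, and summing the tail gives
\begin{equation}\label{eq:partial}
 A_n=C-\sum_{s\ge n}a_s=C\left(1-\frac1{2n}\right)+O\left(\frac{\log n}{n^2}\right).
\end{equation}
Substituting this and the expansion of $g_n$ into \eqref{eq:key}, we obtain
\[
 n^2a_n=\frac C2\left(1+\frac{\log n+\gamma+2h}n\right)\left(1-\frac1{2n}\right)
 +O\left(\frac{\log^2n}{n^2}\right).
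\]
Multiplying out proves the theorem.
\end{proof}

\section{The long pair of cycles and the limit law}\label{sec:limit}
Let $\sigma_{2n}$ be a uniform acme permutation of degree $2n$. It has profile $\omega$ with probability $w(\omega)/a_n$ whenever $|\omega|=n$. Put $X_n=\invol^*(\sigma_{2n})$, and let $L_n$ be the largest cycle length of $\sigma_{2n}$.

Cycles longer than $n/2$ come in pairs of equal length, and there is no room for four of them. If $L_n>n/2$, we delete the unique such pair and let $\Omega_n\in\mathcal C$ be the profile of what is left, so that $|\Omega_n|=n-L_n<n/2$. Otherwise we set $\Omega_n=\ast$, a symbol outside $\mathcal C$.

The limit of $\Omega_n$ will be a sequence $\Omega=(M_k)_{k\ge1}$ of independent variables with
\[
 \P(M_k=m)=\frac1{\cosh(1/k)\,k^{2m}(2m)!},\qquad m\ge0.
\]
For $\omega\in\mathcal C$ we have $\P(\Omega=\omega)=w(\omega)/C$. These masses sum to $1$ by \eqref{eq:total}, so $\Omega\in\mathcal C$ almost surely. Put
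\[
 S=|\Omega|,\qquad W=H(\Omega),
\]
and note that $\P(S=s)=a_s/C$.

If $s=|\omega|<n/2$, then $\Omega_n=\omega$ exactly when the profile of $\sigma_{2n}$ is $\omega$ together with one pair of $(n-s)$-cycles. This length does not occur in $\omega$, so the pair multiplies the weight by $1/(2(n-s)^2)$. As in~\cite{Burnette}, we obtain
\begin{equation}\label{eq:ratio}
 \P(\Omega_n=\omega)=\rho_n(s)\,\P(\Omega=\omega),\qquad
 \rho_n(s)=\frac{C}{2(n-s)^2a_n}.
\end{equation}
If $|\omega|\ge n/2$, then $\P(\Omega_n=\omega)=0$.

\subsection{The total variation rate}
\begin{lemma}\label{lem:S}
For integers $m\ge2$,
\[
 \P(S\ge m)=\frac1{2m}+O\left(\frac{\log m}{m^2}\right),\qquad
 \E(S;\,S<m)=\frac{\log m+\gamma}2+h+O\left(\frac{\log m}m\right).
\]
\end{lemma}
\begin{proof}
The first estimate is \eqref{eq:partial}. For the second, sum \eqref{eq:first} over $1\le n<m$. Since $V_m-V_{m-s}$ is a sum of $s$ terms, each $O(1/(m-s))$, and $a_s=O(s^{-2})$, we get
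\[
 \sum_{n=1}^{m-1}na_n=\sum_{s=0}^{m-1}a_sV_{m-s}
 =A_mV_m+O\left(\sum_{s=1}^{m-1}\frac1{s(m-s)}\right)
 =CV_m+O\left(\frac{\log m}m\right).
\]
Divide by $C$ and apply \eqref{eq:u}.
\end{proof}

Let $\delta_n$ be the total variation distance between the laws of $\Omega_n$ and $\Omega$ on $\mathcal C\cup\{\ast\}$. The next theorem is \cite[Theorem~5.3]{Burnette}, with the $o(1)$ there made explicit.

\begin{theorem}\label{thm:rate}
As $n\to\infty$,
\[
 n\delta_n=\log n-\log\log n+\log2-\frac12+O\left(\frac{\log\log n}{\log n}\right).
\]
\end{theorem}
\begin{proof}
Write $x_+=\max(x,0)$. Since $\P(\Omega=\ast)=0$, equation \eqref{eq:ratio} gives
\[
 \delta_n=\sum_{\omega\in\mathcal C}\bigl(\P(\Omega=\omega)-\P(\Omega_n=\omega)\bigr)_+
 =\P(S\ge n/2)+\E\bigl((1-\rho_n(S))_+;\,S<n/2\bigr).
\]
Put $\Lambda=\log n+\kappa$ and let $n$ be large. By Theorem~\ref{thm:count}, uniformly for real $0\le s\le\Lambda$,
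\[
 1-\rho_n(s)=\frac{\Lambda-2s}n+O\left(\frac{\log^2n}{n^2}\right).
\]
This is negative at $s=\Lambda$, and $\rho_n$ is increasing. So both $(1-\rho_n(s))_+$ and $(\Lambda-2s)_+$ vanish for $\Lambda\le s<n/2$. Estimating $\P(S\ge n/2)$ by Lemma~\ref{lem:S}, we conclude that
\[
 n\delta_n=1+\E(\Lambda-2S)_++O\left(\frac{\log^2n}n\right).
\]
With $m=\lceil\Lambda/2\rceil$, the same lemma gives
\[
 \E(\Lambda-2S)_+=\Lambda\,\P(S<m)-2\,\E(S;\,S<m)
 =\Lambda-\frac{\Lambda}{2m}-\log m-\gamma-2h+O\left(\frac{\log m}m\right).
\]
Up to errors $O(1/\log n)$, we have $\Lambda/(2m)=1$ and $\log m=\log\log n-\log 2$. Finally, $\Lambda-\gamma-2h=\log n-\frac12$.
\end{proof}

\subsection{The number of factorizations}
Put $\widehat X_n=(n-S)W$ if $S<n/2$, and $\widehat X_n=0$ otherwise. Together with Theorem~\ref{thm:rate}, the next result contains Theorems~5.1 and~5.2 of~\cite{Burnette} and the total variation bound in Proposition~5.4 there.

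\begin{theorem}\label{thm:limit}
The laws of $X_n$ and $\widehat X_n$ are within $\delta_n$ in total variation. As $n\to\infty$,
\[
 \P(L_n>n/2)\to1,\qquad n-L_n\xrightarrow{\mathrm d}S,\qquad
 \frac{L_n}n\xrightarrow{\P}1,\qquad \frac{X_n}n\xrightarrow{\mathrm d}W .
\]
For each integer $j\ge1$, the probability $\P(W=j)$ is the finite sum $C^{-1}\sum_{H(\omega)=j}w(\omega)$. In particular, $\P(W=1)=3/(2C)$.
\end{theorem}
\begin{proof}
Couple $\sigma_{2n}$ with $\Omega$ so that $\Omega_n=\Omega$ with probability $1-\delta_n$. On this event $L_n=n-S>n/2$, and Theorem~\ref{thm:formula} gives $X_n=(n-S)W=\widehat X_n$. This proves the first assertion. The four limits follow because $\delta_n\to0$ and $S$ and $W$ are almost surely finite.

The formula for $\P(W=j)$ restates the law of $\Omega$. The sum is finite because $H(\omega)=j$ forces $m_k=0$ for $k>j$ and $(2m_k-1)!!\le j$ for all $k$. For $j=1$ the only profiles are $(0,0,\ldots)$ and $(1,0,0,\ldots)$, of weights $1$ and $1/2$.
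\end{proof}

\section{Fractional moments}\label{sec:moments}
The moments of order $0<q<1$ are obtained in~\cite[Theorem~7.1]{Burnette} from a second factorization of an infinite product and the transfer theorem. The recurrence \eqref{eq:second} handles them directly.

\begin{theorem}
For fixed $0<q<1$, we have $\E(X_n/n)^q\to\E W^q<\infty$.
\end{theorem}
\begin{proof}
Put $\alpha=2-q$ and $t_n=\sum_{|\omega|=n}w(\omega)H(\omega)^q=a_n\E X_n^q$. Then
\[
 \sum_{n\ge0}t_nz^n=\prod_{k\ge1}f_q(z^k/k^\alpha),\qquad
 f_q(x)=\sum_{m\ge0}\frac{((2m-1)!!)^q}{(2m)!}\,x^m .
\]
The $m$th coefficient of $f_q$ is at most $1/(2^mm!)$, so $|f_q(x)-1|\le e^{|x|/2}-1$. This has two consequences. First, $T:=\sum_nt_n\le e^{\zeta(\alpha)/2}$, and so $\E W^q=T/C$ is finite. Second, $f_q$ has no zero in $|x|<2\log2$, so the coefficients of $\log f_q$ decay geometrically.

Define $b_j$, $u_n$, and $g_n$ as in Section~\ref{sec:count}, but for this product. Again $b_1=1/2$. For $jk=n$ and $j\ge2$ we have $k^{1-\alpha j}\le(j/n)^{2\alpha-1}$, and therefore
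\[
 u_n=\sum_{jk=n}jb_jk^{1-\alpha j}=\tfrac12n^{q-1}+O(n^{1-2\alpha})\sim\tfrac12n^{q-1}.
\]
It follows that $\sum_{j=1}^{k-1}u_ju_{k-j}=O(k^{2q-1})=o(k^q)$, whence $g_k\sim k^q/2$. Thus $g_{n-s}/n^q$ is bounded uniformly for $0\le s<n$, and it tends to $1/2$ for each fixed $s$. Dominated convergence in the analogue of \eqref{eq:second} gives
\[
 n^{2-q}t_n=\sum_{s=0}^{n-1}t_s\,\frac{g_{n-s}}{n^q}\longrightarrow\frac T2 .
\]
Dividing by $n^2a_n\to C/2$ finishes the proof.
\end{proof}

\section{Concluding remarks}
After one differentiation the kernel $u_k$ tends to zero, so the size of the convolution \eqref{eq:first} depends on how fast $a_s$ decays, which is the very thing to be determined. After two, the kernel tends to a positive limit, and summability of $a_s$ is enough. The singularities at roots of unity other than $1$ enter only through the divisor sum in $u_n$, which is $O(n^{-3})$ and contributes the constant $h$.

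\section{Acknowledgments and disclosure}
The main theorems, the expansion of $\log F$, the identity \eqref{eq:ratio}, and the evaluation of $\delta_n$ through its positive part are due to Burnette~\cite{Burnette}. The recurrence \eqref{eq:first} is classical, and feeding an estimate back into a recurrence, as we do once in \eqref{eq:partial}, is the bootstrapping of~\cite{GKP,GK}. The contribution here is the use of \eqref{eq:second} and \eqref{eq:key} in place of the analytic machinery, together with the resulting shortcuts in Sections~\ref{sec:limit} and~\ref{sec:moments}. This paper was written by an AI system.

\end{document}
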